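# Standing Holes in Nonlocally Coupled Noisy Phase Oscillators at Every Subcritical Noise Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the nonlinear Fokker-Planck equation of nonlocally coupled noisy phase oscillators has standing hole solutions, which were previously known from simulations near the Hopf point. For sinusoidal coupling with any nonzero phase lag, infinitely many holes exist at every noise strength below the critical one. For coupling functions with finitely many harmonics, we prove that the Nozaki-Bekki hole persists near a supercritical Hopf point whenever the linear and nonlinear dispersion coefficients differ, and we bound the error. For small phase lag, we obtain a monotone hole and its selected wavenumber at every subcritical noise strength.

---

Populations of phase oscillators are best understood when their coupling is global [1]. Coupling of finite range produces spatial patterns such as chimera states [2], and noise adds turbulence [3] and spatial modulations of partial synchrony [4]. In simulations just below the Hopf point, Kawamura [5] found that noisy oscillators also form a *hole* in their order parameter. He fitted it by the Nozaki-Bekki solution [6] of the complex Ginzburg-Landau equation (CGLE). This correspondence is delicate, because generic higher-order terms destroy the moving members of the Nozaki-Bekki family [7]. For perturbed CGLEs, the standing member has been proved to persist for open sets of coefficients [8–10], and its spectral stability implies nonlinear stability [11]. We know of no existence proof for the oscillator model itself, and of no result on its holes far from the Hopf point.

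In this paper we give such proofs. We first recall the model and state three theorems. We then reduce the problem exactly to an ordinary differential equation and treat arbitrary noise strength, the vicinity of the Hopf point, and small phase lag, in that order.

For natural frequency $\omega$ and noise strength $D>0$, the phase density $f(\psi,x,t)$ obeys the Fokker-Planck equation (FPE) [3,5]

$$
\partial_t f=-\partial_\psi(Vf)+D\partial_\psi^2f,\qquad
V=\omega+\int_{-\infty}^{\infty}\!dx'\,G(x-x')\int_0^{2\pi}\!d\psi'\,\Gamma(\psi-\psi')f(\psi',x',t),\tag{1}
$$

with $G(x)=e^{-|x|}/2$. We take a real coupling function $\Gamma(\psi)=\sum_{|l|\le M}\Gamma_le^{il\psi}$. As in Ref. [5], the first harmonic is assumed to destabilize first: $D_c=\operatorname{Im}\Gamma_1>0$, and $\operatorname{Im}\Gamma_l<lD_c$ for $l\ge2$. With $K_l=i\Gamma_l^*$, the diffusion coefficient $d$ and the cubic coefficient $g$ of the CGLE of Ref. [5] are given by

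$$
d^*=K_1,\qquad g^*=\frac{K_1(K_1^*-K_2)}{D_c+K_1-K_2}.\tag{2}
$$

We write $c_1=\operatorname{Im}d/\operatorname{Re}d$ and $c_2=\operatorname{Im}g/\operatorname{Re}g$.

We seek rotating solutions $f=p(\psi-(\omega+\Gamma_0-\nu)t,\,x)$ with unknown frequency shift $\nu$. Put $z_l(x)=\int e^{il\psi}p\,d\psi$ and $Z_l=G*z_l$. The order parameter is $Z=Z_1=Re^{i\Theta}$, and a prime denotes a spatial derivative. We call the solution a *standing hole* if

- $p(\psi+\pi,-x)=p(\psi,x)$, and $Z$ vanishes only at $x=0$;
- $R\to R_\infty>0$ and $\Theta'\to\mp k$ exponentially as $x\to\pm\infty$, with $k\ne0$.

**Theorem 1.** *Let $\Gamma(\psi)=-\sin(\psi+\alpha)$ with $0<|\alpha|<\pi/2$. For every $0<D<D_c=(\cos\alpha)/2$, the FPE has infinitely many standing holes with distinct frequencies. Each satisfies $p(\psi,0)=1/2\pi$, $R(x)<R_\infty$ for all $x$, and $\alpha x\,\Theta'(x)<0$ for $x\neq0$.*

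**Theorem 2.** *Let $\Gamma$ be any coupling function as above with $\operatorname{Re}g>0$ and $c_1\ne c_2$. Define $\gamma\neq0$ and $\kappa,a>0$ by*

$$
\arctan\gamma+\arctan\frac\gamma2=\arctan c_1-\arctan c_2,\qquad
\kappa^{-2}=D_c(2+3\gamma c_1),\qquad
a^2=\frac{1-D_c\gamma^2\kappa^2}{\operatorname{Re}g}.\tag{3}
$$

*For $D=D_c-\delta^2$ with small $\delta>0$, there is a standing hole such that, uniformly in $x\ne0$,*

$$
R=\delta a\,|\tanh\delta\kappa x|+O(\delta^3),\qquad
\Theta'=-\delta\gamma\kappa\tanh\delta\kappa x+O(\delta^3).\tag{4}
$$

Theorem 2 includes the two-harmonic coupling function simulated in Ref. [5], for which $c_1=0.5$ and $c_2\simeq2$.

**Theorem 3.** *Fix $0<D<1/2$ and let $\Gamma(\psi)=-\sin(\psi+\alpha)$. With modified Bessel functions of argument $R/D$, put*

$$
m(R)=\frac{I_1}{I_0},\qquad n(R)=\frac RD\,\frac{I_0I_1}{I_0^2-1},\qquad W_0(R)=2D\ln I_0-R^2,
$$

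*and let $R_0>0$ solve $m(R_0)=R_0$. For small $\alpha\neq0$ there is a standing hole whose modulus increases strictly with $|x|$, and*

$$
k=\frac{\alpha}{R_0^2}\int_0^{R_0}\frac{R\,m(R)\,[\,n(R_0)/n(R)-1\,]}{\sqrt{W_0(R_0)-W_0(R)}}\,dR+O(\alpha^3).\tag{5}
$$

We begin with a self-consistency reduction of the kind used for chimeras [2]. In the rotating frame, the drift at $x$ is determined by $\nu$ and $Z_1(x),\dots,Z_M(x)$. A diffusion on the circle has a unique stationary density, which depends analytically on these parameters. Its moments obey

$$
(lD-i\nu)z_l=\sum_{j=1}^M\bigl(K_jZ_jz_{l-j}-K_j^*Z_j^*z_{l+j}\bigr),\qquad l\ge1,\tag{6}
$$

with $z_0=1$ and $z_{-l}=z_l^*$. Since $G$ is the Green function of $1-\partial_x^2$, rotating solutions of the FPE correspond exactly to bounded solutions of

$$
Z_l''=Z_l-z_l(Z_1,\dots,Z_M;D,\nu),\qquad 1\le l\le M.\tag{7}
$$

Let us first consider sinusoidal coupling, for which $K_1=e^{-i\alpha}/2$. The reflection $\psi\to-\psi$ allows us to assume $\alpha>0$. With $\tau=\nu/D$, Eq. (6) has the classical solution [12]

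$$
z_1=e^{i(\Theta-\alpha)}\,I_{1-i\tau}(R/D)/I_{-i\tau}(R/D).
$$

Set $s=R^2$, and write $z!$ for Euler's gamma function at $z+1$. The product formula for Bessel functions [13] gives

$$
\Phi(s)\equiv\bigl|(i\tau)!\,I_{i\tau}(R/D)\bigr|^2=\sum_{n\ge0}\binom{2n}{n}\frac{(s/4D^2)^n}{\prod_{j=1}^n(j^2+\tau^2)}.\tag{8}
$$

For $\sigma=R/D$ we have $I_{1-i\tau}/I_{-i\tau}=\partial_\sigma\ln I_{-i\tau}+i\tau/\sigma$. Its real part is $\Phi_\sigma/2\Phi$. By the Wronskian of $I_{\pm i\tau}$, its imaginary part is $(\tau/\sigma)(1-1/\Phi)$. Equation (7) therefore becomes

$$
Z''+Q(s,\nu)Z=0,\qquad
Q=-1+e^{-i\alpha}\frac{D(\Phi-1)}{s\Phi}\bigl(\langle n\rangle+i\tau\bigr),\qquad
\langle n\rangle=\frac{s\Phi_s}{\Phi-1}.\tag{9}
$$

The function $Q$ is real analytic for $s\geq0$. We write $b=\operatorname{Im}Q$.

**Lemma 1.** *Let $\nu_0=D\tan\alpha$. There is a finite $\nu_1>\nu_0$ with the following properties.*

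*(i) For $\nu>\nu_0$, $b$ has a single zero $s_\infty>0$. There $b_s<0$, and $b>0$ on $[0,s_\infty)$.*

*(ii) The number $k^2=Q(s_\infty,\nu)$ is positive on $(\nu_0,\nu_1)$ and vanishes at $\nu_1$.*

*(iii) As $\nu\downarrow\nu_0$, $s_\infty\to0$ and $k^2\to k_0^2=D_c/D-1>0$. Moreover $b_s(0,\nu_0)<0$, and $\nu$ is an analytic function of $s_\infty$ near zero.*

*Proof.* The quantity $\langle n\rangle$ is the mean of $n\ge1$ weighted by the terms of Eq. (8), so $s\,\partial_s\langle n\rangle$ is the variance. Hence $\langle n\rangle$ increases from $1$ to $\infty$. Its derivative is positive, also at $s=0$, where it is the ratio of the coefficients of $s^2$ and $s$. Since $b$ is a positive multiple of $\tau\cot\alpha-\langle n\rangle$, we obtain (i) and (iii).

The bound $|z_1|\le1$ gives $|1+Q|\le s^{-1/2}$. At $s=1$ we have $\langle n\rangle\to1$ as $\tau\to\infty$. Thus $s_\infty>1$ and $k^2<0$ for large $\nu$. We take $\nu_1$ to be the first zero of $k^2$. ∎

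From now on $\nu_0<\nu<\nu_1$ and $k>0$. In terms of the flux $J=-\operatorname{Im}(Z^*Z')=-s\Theta'$, Eq. (9) reads

$$
R''=-R\operatorname{Re}Q+J^2/R^3,\qquad J'=sb.\tag{10}
$$

The plane wave $R=R_\infty=\sqrt{s_\infty}$, $J=ks_\infty$ is an equilibrium. Its characteristic polynomial has the form $\lambda^3+c\lambda-2kR_\infty\partial_Rb$ with real $c$. The roots have zero sum and negative product, so one is negative and the other two have positive real parts. The stable eigenvector has a nonzero $R$ component.

Let $Z_\nu$ be the solution on the branch of the stable manifold that approaches with $R<R_\infty$. After fixing translation and phase, it depends analytically on $\nu$. Follow it toward decreasing $x$, and let $x_e\ge-\infty$ be the left end of the maximal interval $(x_e,\infty)$ on which $J>0$. We call $\nu$ a *front value* if $x_e=-\infty$.

**Lemma 2.** *We have $s<s_\infty$ at all finite $x\geq x_e$. The set on which $x_e$ is finite is open, and $x_e$ is continuous there. At a front value, $(Z,Z')\to0$ as $x\to-\infty$. There are no front values near $\nu_1$.*

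*Proof.* Define

$$
E=|Z'|^2+W(s)-\frac{J^2}{s_\infty},\qquad W(s)=\int_0^s\operatorname{Re}Q\,ds.
$$

Equation (9) gives $(|Z'|^2)'=-s'\operatorname{Re}Q+2bJ$. Consequently

$$
E'=2Jb\,(1-s/s_\infty)\ge0\quad\text{whenever }J\ge0.\tag{11}
$$

Along $Z_\nu$, $E$ tends to $W(s_\infty)$ and is strictly increasing for large $x$. So $E<W(s_\infty)$ for $x\ge x_e$. At a point with $s=s_\infty$ we would have $E=R'^2+W(s_\infty)$, which is impossible. Hence $s<s_\infty$ and

$$
R'^2+W(s)\le E<W(s_\infty).\tag{12}
$$

The zeros of $Z$ are isolated, so $J'=sb$ shows that $J$ changes sign strictly at a finite $x_e$. This gives openness and continuity.

At a front value, $\int sb\,dx\le ks_\infty$ and $R'$ is bounded. Therefore $sb\to0$ as $x\to-\infty$. By Eqs. (11) and (12), $s$ stays away from $s_\infty$ there. Thus $Z\to0$, and then $Z'\to0$.

Finally, Eq. (12) gives $|R'|\le C$ uniformly near $\nu_1$. A front value there would satisfy

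$$
ks_\infty=\int sb\,dx\ge C^{-1}\int_0^{R_\infty}R^2b\,dR .
$$

As $\nu\to\nu_1$, the left side tends to zero and the right side has a positive limit. ∎

If $Z_\nu(x_e)=0$, we shift $x_e$ to the origin. Then $Z_\nu$ is odd by uniqueness, and it is a hole with all the properties in Theorem 1. It remains to show that this happens for infinitely many $\nu$.

For this purpose we construct an angle that detects holes. The variable $\zeta=Z'/Z$ satisfies

$$
s'=2s\operatorname{Re}\zeta,\qquad \zeta'=-\zeta^2-Q(s,\nu),\qquad J=-s\operatorname{Im}\zeta.\tag{13}
$$

Since $b(0,\nu)>0$, there is a root $\mu_0$ of $\mu_0^2=-Q(0,\nu)$ with $\operatorname{Re}\mu_0>0>\operatorname{Im}\mu_0$. The equilibrium $(0,\mu_0)$ has eigenvalues $2\operatorname{Re}\mu_0$, $-2\mu_0$, and $-2\mu_0^*$. Its local unstable manifold is a graph $\zeta=\mu(s)$, analytic in $(s,\nu)$. A solution tending to $Z=Z'=0$ as $x\to-\infty$ is tangent to the plane $Z'=\mu_0Z$, and so lies on this graph for sufficiently negative $x$.

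Wherever $\mu$ is defined, $\operatorname{Im}\mu<0$, and $J\ge0$, we may set

$$
w=\frac{Z'-\mu(s)Z}{Z'+\mu(s)Z}.
$$

Put $\chi=s\mu_s$. Invariance of the graph means $2\chi\operatorname{Re}\mu=-\mu^2-Q$. Along any solution, therefore,

$$
(\zeta\mp\mu)'=-(\zeta^2-\mu^2)+2\chi\operatorname{Re}(\mu\mp\zeta).
$$

Subtracting the two logarithmic derivatives gives

$$
\bigl|w'+2\mu w\bigr|\le4|\chi|\,|w|.\tag{14}
$$

Suppose that the orbit stays in the domain of $\mu$ on a finite interval $[x_e,x_0]$, and that $\Delta=w(x_0)\ne0$. Define

$$
\vartheta=\arg\Delta-\int_{x_e}^{x_0}\operatorname{Im}\frac{w'}{w}\,dx,\tag{15}
$$

with $\arg\Delta$ chosen continuously in $\nu$. This is a continuous determination of $\arg w(x_e)$. At $x_e$, $\zeta$ is real or infinite. If it is finite, $w$ cannot be positive, since otherwise $\mu=\zeta(1-w)/(1+w)$ would be real. Hence

$$
\vartheta\in2\pi\mathbb Z\quad\Longrightarrow\quad Z_\nu(x_e)=0.\tag{16}
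$$

We will show that $\vartheta$ is unbounded on some interval of $\nu$. Near $\nu_0$, $\Delta$ measures a heteroclinic splitting at a Hopf-zero point. Such splittings are exponentially small, and their known asymptotics require a nonzero Stokes constant [14]. We avoid this requirement by using only analyticity in the parameter.

**Lemma 3.** *Use $\epsilon=s_\infty$ as the parameter. For small $\epsilon>0$ the following hold.*

*(i) The graph $\mu$ extends to $0\le s\le\epsilon/2$, with $\mu=-ik_0+O(\epsilon)$ and $\chi=O(\epsilon)$.*

*(ii) There is a point $x_0>x_e$ at which $Z_\nu$ has $s=\epsilon/4$ and $\zeta=-ik_0+O(\epsilon)$.*

*(iii) The function $\Delta(\epsilon)=w(x_0)$ extends holomorphically to a sector $0<|\epsilon|<\epsilon_0$, $|\arg\epsilon|<\theta_0$, where $\Delta=O(|\epsilon|)$.*

*Proof.* Put $s=\epsilon u$. By Lemma 1,

$$
Q=k_0^2+\epsilon[q_1+q_2(1-u)]+O(\epsilon^2),\qquad q_1\in\mathbb R,\qquad\beta\equiv\operatorname{Im}q_2/k_0>0.
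$$

We complexify Eq. (13) by treating $u$, $\zeta_+=\zeta$, and $\zeta_-=\zeta^*$ as independent, while $x$ remains real. Each formula for a minus variable follows by conjugating the coefficients and exchanging the subscripts $\pm$. Substitute

$$
\zeta_+=-ik_0+\epsilon[\eta(u)+v_+],\qquad \eta(u)=\frac{q_1+q_2(1-u)}{2ik_0}.
$$

This gives

$$
\begin{aligned}
u'&=\epsilon u[\beta(1-u)+v_++v_-],\\
v_+'&=[2ik_0+\epsilon\Lambda(u)]v_++\epsilon A_0(u)+\epsilon A_1(u)v_--\epsilon v_+^2+O(\epsilon^2).
\end{aligned}
$$

Here $A_0,A_1$ are polynomials and $\Lambda=-2\eta-u\eta_u$. In particular, $\operatorname{Re}\Lambda(0)=-\beta$ and $\operatorname{Re}\Lambda(1)=\beta/2$. The further substitution

$$
v_+=y_+-\frac{\epsilon A_0}{2ik_0}-\frac{\epsilon A_1y_-}{4ik_0}
$$

yields

$$
\begin{aligned}
u'&=\epsilon\beta u(1-u)+\epsilon u(y_++y_-)+O(\epsilon^2),\\
y_+'&=[2ik_0+\epsilon\Lambda(u)]y_+-\epsilon y_+^2+O(\epsilon^2).
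\end{aligned}\tag{17}
$$

Each remainder is $\epsilon^2$ times a function that is holomorphic and bounded on bounded sets of $(u,y)$.

We solve Eq. (17) separately on $x\ge0$ and $x\le0$, with $u(0)=1/4$ or $1/2$. Let $u_0$ be the solution of $u_0'=\epsilon\beta u_0(1-u_0)$ with the same initial value. For small $\theta_0$ it is bounded, and it tends to $1$ and $0$ as $x\to+\infty$ and $-\infty$ at a rate comparable to $|\epsilon|$. We may also arrange that $\operatorname{Re}[\epsilon\Lambda(1)]\ge c|\epsilon|$ and $\operatorname{Re}[\epsilon\Lambda(0)]\le-c|\epsilon|$ for some $c>0$, and likewise for the minus equation.

On either half-line, invert $\partial_x-\epsilon\beta(1-2u_0)$ by integrating from $x=0$. Invert $\partial_x-2ik_0-\epsilon\Lambda(u_0)$ by integrating from infinity. Both kernels are bounded by $Ce^{-c|\epsilon||x-x'|}$, so both inverses have norm $O(1/|\epsilon|)$ on bounded continuous functions.

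Consider the resulting fixed-point map on the set

$$
\|y\|\le C_1|\epsilon|,\qquad \|u-u_0\|\le C_1^2|\epsilon|.
$$

For a large fixed $C_1$ and small $|\epsilon|$, it maps this set into itself. Its Lipschitz constants are $O(|\epsilon|)$, except for an $O(1)$ dependence of the $u$ component on $y$ that is uniform in $C_1$. It is thus a contraction in the norm $\|u-u_0\|+C_1\|y\|$. The iterates are holomorphic in $\epsilon$ at each $x$, and so is the fixed point. For real $\epsilon$, uniqueness makes it a real solution of Eq. (13).

Let $\epsilon$ be real. The solution on $x\geq0$ with $u(0)=1/4$ is bounded, with $s$ and $J$ bounded away from zero. By Eq. (11), its limit set is an invariant subset of $\{s=s_\infty\}$, and is therefore the plane wave. Also $E<W(s_\infty)$, so the solution never reaches $s=s_\infty$. It is a translate of $Z_\nu$, which proves (ii).

On $x\le0$ we have $2\operatorname{Re}\zeta=\epsilon[\beta(1-u)+O(\epsilon)]\ge c\epsilon$. These solutions therefore trace the unstable manifold as a graph over $s$. Since $v=O(\epsilon)$, we have $\zeta'=O(\epsilon^2)$ and $\chi=\zeta'/(2\operatorname{Re}\zeta)=O(\epsilon)$. Taking $u(0)=1/2$ proves (i).

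Finally take $u(0)=1/4$ on both half-lines. Then $\Delta$ is the difference of the two values of $\zeta_+(0)$ divided by their sum. This proves (iii). ∎

*Proof of Theorem 1.* We distinguish two cases.

*Case 1: a front value exists.* This case uses the familiar spiralling near a saddle-focus connection [15]. By Lemma 2 there is a largest front value $\nu_f$. Fix a small $s_0>0$. The front crosses $s=s_0$ transversally while lying on the graph $\mu$. Let $x_0(\nu)$ be the continuation of this crossing.

Then $\Delta(\nu)=w(x_0)$ is analytic near $\nu_f$. It is nonzero for $\nu>\nu_f$, since a zero would give another front value. So $\arg\Delta$ has a finite limit as $\nu\downarrow\nu_f$.

The orbit stays near the origin on $[x_e,x_0]$. To see this, put $P=Z'+\mu_0Z$. Then

$$
P'=\mu_0P-[Q(s,\nu)-Q(0,\nu)]Z,
$$

and $J\ge0$ implies $|P|\ge|\operatorname{Im}\mu_0|\,|Z|$. Thus $|P|'\ge(\operatorname{Re}\mu_0-Cs)|P|$. While $s$ is small, $|P|$ decreases as $x$ decreases. Starting from $|P(x_0)|^2=O(s_0)$, we obtain $s=O(s_0)$ on the whole interval.

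For small $s_0$, Eq. (14) now gives $\operatorname{Im}(w'/w)\ge|\operatorname{Im}\mu_0|$ there. By continuous dependence, $x_0-x_e\to\infty$ as $\nu\downarrow\nu_f$. Equation (15) shows that $\vartheta\to-\infty$.

*Case 2: no front value exists.* We use Lemma 3, in which now $\Delta(\epsilon)\ne0$ for real $\epsilon$. Its part (ii) gives $E(x_0)=\frac7{16}k_0^2\epsilon+O(\epsilon^2)$. On $[x_e,x_0]$ we have

$$
k_0^2s+O(\epsilon^2)=W(s)\le E(x_0),
$$

so $s<\epsilon/2$. Equation (14) therefore applies and gives $w'/w=2ik_0+O(\epsilon)$.

Since $\zeta(x_e)$ is real or infinite,

$$
|w(x_e)|\ge\frac{|\operatorname{Im}\mu|}{|\operatorname{Im}\mu|+2|\mu|}\ge\frac14 .
$$

Put $L(\epsilon)=-\ln|\Delta(\epsilon)|$, which tends to infinity as $\epsilon\to0$. The rate of change of $\ln|w|$ is $O(\epsilon)$, so $x_0-x_e\ge cL/\epsilon$. With a new $c>0$, Eq. (15) gives

$$
\vartheta(\epsilon)\le\arg\Delta(\epsilon)-cL(\epsilon)/\epsilon.\tag{18}
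$$

We control $\arg\Delta$ by Backlund's method [16]. Choose $\theta$ such that $e^{-i\theta}\Delta(\epsilon)>0$, and set

$$
F(z)=\tfrac12\bigl[e^{-i\theta}\Delta(z)+e^{i\theta}\Delta(z^*)^*\bigr].
$$

On the domain $\epsilon/2<|z|<4\epsilon$, $|\arg z|<\theta_0$, this function is holomorphic with $|F|\le1$, and $F(\epsilon)=e^{-L(\epsilon)}$. Map the domain conformally onto the unit disk, sending $\epsilon$ to $0$. The segment $[\epsilon,2\epsilon]$ goes into a disk of radius $r<1$ that is independent of $\epsilon$. By Jensen's formula, $F$ has at most $L(\epsilon)/\ln(1/r)$ zeros on the segment.

On the real axis $F=\operatorname{Re}(e^{-i\theta}\Delta)$, so $\arg\Delta$ changes by at most $\pi$ between consecutive zeros of $F$. Hence

$$
|\arg\Delta(2\epsilon)-\arg\Delta(\epsilon)|\le CL(\epsilon).\tag{19}
$$

Fix a small $\epsilon_1$, and let $\epsilon_j=2^{1-j}\epsilon_1$ and $L_j=L(\epsilon_j)$. Since $L_j\to\infty$, there are infinitely many $j$ with $L_j=\max_{i\le j}L_i$. Along these, Eqs. (18) and (19) give

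$$
\vartheta(\epsilon_j)\le C+(Cj-c\,2^j)L_j\to-\infty .
$$

In both cases $\vartheta$ is continuous and unbounded on an interval. It takes infinitely many values in $2\pi\mathbb Z$, and Eq. (16) completes the proof. ∎

We next turn to general coupling functions near the Hopf point. The main step is to show that the standing Nozaki-Bekki hole is nondegenerate for all $c_1\ne c_2$.

*Proof of Theorem 2.* Define $\nu_c$ by $D_c-i\nu_c=K_1$. At $(D_c,\nu_c)$, the linearization of Eq. (7) is

$$
Z_l''=\Bigl[1-\frac{K_l}{lD_c-i\nu_c}\Bigr]Z_l .
$$

The bracket vanishes for $l=1$. For $l\ge2$ it lies outside $(-\infty,0]$, because $\operatorname{Re}K_l<lD_c$, so these components are hyperbolic. The center manifold theorem [17] gives a locally invariant graph over $(Z,Z')$, of any prescribed finite smoothness in the variables and parameters. It inherits the symmetries $Z_l\to e^{il\theta}Z_l$ and $x\to-x$.

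Put $\nu=\nu_c+\delta^2\hat\nu$, $X=\delta x$, and $Z=\delta U(X)$. By the symmetries, on this graph $Z_2=C_2Z^2+O(\delta^4)$ and $Z_l=O(\delta^3)$ for $l\ge3$. Equation (6) with $l=2$ gives $(2D_c-i\nu_c)C_2=K_1+K_2C_2$. With $l=1$ it gives

$$
(D-i\nu)(Z-Z'')=K_1Z-(K_1^*-K_2)C_2|Z|^2Z+O(\delta^5).
$$

Using Eq. (2), and letting primes now denote $\partial_X$, we obtain

$$
d^*U''+(1+i\hat\nu)U-g^*|U|^2U=O(\delta^2).\tag{20}
$$

The remainder is equivariant, and it is $O(\delta^2)$ in $C^2$ on bounded sets of $(U,U',\hat\nu)$.

For $\delta=0$, the function $U=a\tanh(\kappa X)(\cosh\kappa X)^{-i\gamma}$ is a solution [6] when

$$
1+i\hat\nu=\kappa^2(2+3i\gamma)d^*,\qquad a^2g^*=\kappa^2(1+i\gamma)(2+i\gamma)d^*.
$$

These conditions give Eq. (3). The first relation in Eq. (3) makes $(1+i\gamma)(2+i\gamma)d^*$ a positive multiple of $g^*$. Hence $2+3\gamma c_1>\gamma^2$, and both $\kappa^2$ and $a^2$ are positive.

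Rescale so that $a=\kappa=1$, and write $T=\tanh X$. Equation (10) applies with

$$
Q=2+3i\gamma-(1+i\gamma)(2+i\gamma)R^2,
$$

and the hole is $R=T$, $J=\gamma T^3$. Varying $\hat\nu$ changes $Q$ at the constant rate $\dot Q=i(2+3i\gamma)/(1+i\hat\nu)$. The variations $\dot R$ and $\dot J$ obey

$$
\begin{aligned}
\dot R''+(2-6T^2+6\gamma^2T^2)\dot R-2\gamma\dot J&=-T\operatorname{Re}\dot Q,\\
\dot J'-6\gamma T(1-2T^2)\dot R&=T^2\operatorname{Im}\dot Q.
\end{aligned}\tag{21}
$$

At $T=1$ the characteristic polynomial is $(\lambda+2)(\lambda^2-2\lambda+6\gamma^2)$. The plane wave is thus hyperbolic modulo rotation. Its one-dimensional stable manifold provides a family of solutions $U(X;\hat\nu,\delta)$ of Eq. (20), differentiable in the parameters.

We claim that, at $\delta=0$, the map $(X,\hat\nu)\mapsto U\in\mathbb R^2$ has nonzero Jacobian at the zero of the hole. Otherwise, since $U'(0)\ne0$, some combination $\partial_{\hat\nu}U+cU'$ with real $c$ vanishes at $X=0$. This gives a solution of Eq. (21) with $\dot R,\dot R',\dot J$ bounded on $X\ge0$ and $\dot R(0)=\dot J(0)=0$.

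Let $y$ solve

$$
y''+2Ty'+6\gamma^2T^2y=0,\qquad y(0)=1,\quad y'(0)=0.\tag{22}
$$

Its exponents at infinity are $-1\pm\sqrt{1-6\gamma^2}$, so $y$ and its derivatives decay exponentially. Differentiating Eq. (22) gives

$$
y'''+(2-6T^2+6\gamma^2T^2)y'+12\gamma^2T(1-2T^2)y=0.
$$

Together with Eq. (21), this implies

$$
\bigl(2\gamma y\dot J-y'\dot R'+y''\dot R\bigr)'=Ty'\operatorname{Re}\dot Q+2\gamma T^2y\operatorname{Im}\dot Q.\tag{23}
$$

The expression in parentheses vanishes at $X=0$ and at infinity.

Put $\mathcal I=\int_0^1y\,dT$. Integration by parts gives $\int_0^\infty Ty'\,dX=-\mathcal I$. Integrating Eq. (22) then gives $\int_0^\infty T^2y\,dX=\mathcal I/3\gamma^2$. The integral of Eq. (23) is therefore

$$
0=\frac{\mathcal I}{3\gamma}\operatorname{Im}\bigl[(2-3i\gamma)\dot Q\bigr]=\frac{(4+9\gamma^2)\,\mathcal I}{3\gamma(1+\hat\nu^2)}.\tag{24}
$$

It remains to evaluate $\mathcal I$. In the variable $T$, Eq. (22) is $(1-T^2)^2y_{TT}+6\gamma^2T^2y=0$, with solution

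$$
y=(1-T^2)^\rho\,{}_2F_1\!\left(\rho-\tfrac{n_+}2,\ \rho-\tfrac{n_-}2;\ \tfrac12;\ T^2\right).
$$

Here $\rho$ is a root of $\rho(1-\rho)=3\gamma^2/2$, and $n_\pm$ are the roots of $n(1-n)=6\gamma^2$. All three have real parts in $(0,1)$. We may integrate term by term, since the integral of the modulus of the $j$th term is $O(j^{\operatorname{Re}\rho-3})$. Gauss's summation formula [13] gives

$$
\mathcal I=\frac{\sqrt\pi\;\rho!\,(1-\rho)!}{2\left(\frac{1+n_+}2\right)!\left(\frac{1+n_-}2\right)!}\neq0 .\tag{25}
$$

This contradicts Eq. (24) and proves the claim.

The implicit function theorem now gives a zero of $U(X;\hat\nu,\delta)$ for every small $\delta$, with $X$ and $\hat\nu$ displaced by $O(\delta^2)$. Translate this zero to the origin. The point $(Z,Z')=(0,Z'(0))$ of the center manifold is fixed by the reversing symmetry $(Z_l,Z_l')\to(-1)^l(Z_l,-Z_l')$. So $Z_l(-x)=(-1)^lZ_l(x)$, and we have a bounded solution of Eq. (7) with the required symmetry.

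On compact intervals, $U$ is $O(\delta^2)$-close in $C^2$ to the Nozaki-Bekki hole. Hence $U/X$ is nonzero there and $O(\delta^2)$-close in $C^1$. For large $X$, the same closeness holds for $(R,R',J)$ by the parameter dependence of the stable manifold. This proves Eq. (4) and shows that $Z$ has no other zero. ∎

Finally, we return to Eq. (9) and let the phase lag be small.

*Proof of Theorem 3.* At $\alpha=\nu=0$ we have $Q=m(R)/R-1$. The expansion

$$
\frac{m(R)}{R}=\sum_j\frac{2D}{s+D^2\lambda_j^2},
$$

where $\lambda_j$ are the positive zeros of the Bessel function $J_0$, shows that $Q_s<0$. Also $Q(0)=1/(2D)-1>0$. Thus $R_0$ exists and is unique, and Eq. (9) has a real kink with $R'=\sqrt{W_0(R_0)-W_0(R)}$ for $x>0$.

Write $(\nu,k,J,b)=\alpha(\hat\nu,\hat k,\hat J,\hat b)$. By Eq. (9), $\operatorname{Re}Q$ and $\hat b$ are analytic in $(s,\hat\nu,\alpha^2)$. At $\alpha=0$,

$$
\hat b=\frac{m(R)}R\left[\frac{\hat\nu}{D\,n(R)}-1\right].
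$$

The plane-wave conditions $\operatorname{Re}Q=\alpha^2\hat k^2$ and $\hat b=0$ have a nonsingular triangular Jacobian in $(s,\hat\nu)$. They determine $(s_\infty,\hat\nu)$ analytically in $(\hat k,\alpha^2)$, with values $(R_0^2,Dn(R_0))$ at $\alpha=0$.

In the variables $(R,R',\hat J)$, Eq. (10) depends smoothly on $\alpha^2$. At $\alpha=0$ its equilibrium has one negative, one zero, and one positive eigenvalue. The strong stable manifold therefore depends smoothly on $(\hat k,\alpha^2)$.

Continue this manifold through the core by writing $Z=Z_r+i\alpha Z_i$, with $Z_i=0$ at a fixed point far from the core. The equations

$$
Z_r''=-Z_r\operatorname{Re}Q+\alpha^2\hat bZ_i,\qquad Z_i''=-Z_i\operatorname{Re}Q-\hat bZ_r
$$

are also smooth in $\alpha^2$. The simple zero of $Z_r$ persists, and at that point $\hat J=Z_r'Z_i$. We therefore have a hole exactly when $\hat J$ vanishes there. At $\alpha=0$ this value of $\hat J$ is

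$$
\hat kR_0^2-\int_0^{R_0}\frac{R^2\hat b}{R'}\,dR .
$$

It has a simple zero in $\hat k$, which is positive because $n(R)$ is increasing. The implicit function theorem gives Eq. (5). Strict monotonicity follows on compact intervals from closeness to the kink, and at infinity from the direction of the strong stable eigenvector. ∎

In summary, holes are exact solutions of the oscillator model, and their existence does not depend on being close to the Hopf point. With sinusoidal coupling they exist for all $0<|\alpha|<\pi/2$ and $0<D<D_c$, and there are infinitely many of them. With higher harmonics, the Nozaki-Bekki description of Ref. [5] holds near onset for all $c_1\neq c_2$, with relative error $O(D_c-D)$.

These are existence results on the infinite line. The holes counted in Theorem 1 come from orbits that linger near incoherence, so their cores can be wide, and we do not claim that their modulus is monotone. Theorem 2 does not specify how close $D$ must be to $D_c$, and so does not certify the value $D=0.9D_c$ used in Ref. [5]. We have not determined which holes are stable, and the lifetime of a hole in a finite population remains open.
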